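# Superlinear convergence for nonconvex composite programs under an error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize $f+h$, where $f$ is smooth and $h$ is lower semicontinuous. Hu, Deng, Wu and Li proved superlinear convergence of a semismooth Newton method when $h$ is strongly prox-regular and the limit is BD-regular. We give a globally convergent method that needs neither assumption. It converges Q-superlinearly under the Kurdyka–Łojasiewicz inequality with exponent $1/2$ and a second-order condition that is automatic when $f$ is $C^2$ and $h$ is semialgebraic. Solutions may be nonisolated, strict complementarity may fail, and the proximal map may be multivalued. Under strong semismoothness at the limit, the rate is Q-quadratic. The method uses no Hessians or Jacobians, and each iteration ultimately needs at most $2n+3$ proximal evaluations.

## 1. Introduction

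Consider
$$\min_{x\in\mathbb R^n}\ \varphi(x)=f(x)+h(x).$$
Throughout, $\nabla f$ is $L$-Lipschitz, $h$ is proper and lower semicontinuous, $\inf\varphi>-\infty$, and $t\in(0,1/L)$ is fixed. The natural residual is $F(x)=x-\operatorname{prox}_{th}(x-t\nabla f(x))$.

### Previous results

Hu, Deng, Wu and Li [1] assume that $f$ is $C^2$, that $\varphi$ is coercive, and that $h$ is *strongly prox-regular*, which makes $F$ single-valued and Lipschitz. They prove $F(x_k)\to0$ for a projected semismooth Newton method. They obtain Q-superlinear convergence if, in addition, the iterates converge, $\varphi$ is Lipschitz on its domain, and $F$ is semismooth and BD-regular at the limit. BD-regularity means that all limiting Jacobians are nonsingular.

The strongest related results we know are the following.

* **Isolated solutions.** Khanh, Mordukhovich and Phat [2] treat prox-regular $h$ at tilt-stable minimizers. Gfrerer [3] treats a wider class of $h$, at local minimizers where $\partial\varphi$ is SCD regular and SCD semismooth\*. His assumptions imply strong metric subregularity of $\partial\varphi$.
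* **Nonisolated solutions.** Hu, Tian, Pan and Wen [4] use an error bound together with local monotonicity and smoothness of $F$ on a manifold, obtained for example from strict complementarity. Wu, Wu, Hu, Pan and Yang [5] use an error bound at a local minimizer, with prox-regular $h$ and further conditions. Ding, Feng and Li [6] treat degenerate polyhedral projections.
* **Proximal Newton methods.** For convex $h$, these converge superlinearly even under some Hölderian error bounds; see Lee and Wright [7]. Each iteration solves a new composite problem to increasing relative accuracy.
* **SuperPolyak.** Charisopoulos and Davis [8] obtain superlinear convergence with $O(n)$ oracle calls per iteration for sharp Lipschitz functions with known minimum value, such as $\|F\|$. For nonisolated solutions they need $(b)$-regularity, a form of semismoothness that is uniform along the solution set. For $\|F\|$, this already fails at $0$ when $f=0$ and $h(x)=\frac12\max(x,0)^2$.

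### What is new

Theorem 1 shows that the usual hypothesis for *linear* convergence of the proximal gradient method suffices for *superlinear* convergence, using the same oracle and ultimately $O(n)$ calls per iteration. The only other local hypothesis is a second-order expansion at the single limit point. For $C^2$ functions $f$, it holds for every $h$ definable in an o-minimal structure.

We need no prox-regularity, nonsingularity, isolatedness, strict complementarity, local minimality, uniform semismoothness, or knowledge of the optimal value. Convergence of the whole sequence is a conclusion. The hypotheses of [1] imply ours (Section 6).

The algorithm has to change, because the method of [1] can be merely linear under our hypotheses (Proposition 7). Newton steps can still be incorporated, and in the regular case they ultimately replace our inner loop (Proposition 8).

The rates are asymptotic and assume exact arithmetic. As in [8], our bound on the rate constant is exponential in $n$.

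### Ingredients

We use the forward–backward envelope [9] and a composite version of the D-gap function [10, 11]. The inner loop is a truncated form of the Polyak bundle step of [8], and Lemma 6 adapts the rank-growth argument given there. The path-length estimate (12) is the usual Łojasiewicz argument; see [12].

Two ideas are new.

1. The gap function satisfies an approximate Euler identity even where the proximal map is discontinuous. This is a second-order relative of the semismoothness of tame functions [13].
2. A step control forces every point $y$ examined in late inner loops to satisfy $\|y-x^*\|=O(\text{residual at }y)$, where $x^*$ is the eventual limit. Along the run, a nonisolated limit therefore behaves like an isolated one.

## 2. The method and the main theorem

Put $\theta=(1/t-L)/3$ and $\lambda_i=L+i\theta$ for $i=1,2,3$, so that $\lambda_3=1/t$. Define
$$Q_i(y,z)=f(y)+\langle\nabla f(y),z-y\rangle+\tfrac{\lambda_i}2\|z-y\|^2+h(z),$$
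$$E_i(y)=\min_zQ_i(y,z),\qquad T_i(y)=\operatorname*{argmin}_zQ_i(y,z).$$
Thus $T_i$ is the proximal gradient map with step $1/\lambda_i$, and $F=I-T_3$. Write $E=E_3$.

The descent lemma gives
$$\varphi(z)+\tfrac\theta2\|z-y\|^2\le Q_i(y,z)\le\varphi(z)+\lambda_3\|z-y\|^2. \tag{1}$$
Hence $T_i(y)\neq\emptyset$ and $\inf\varphi\le E_1\le E_2\le E_3\le\varphi$. Each $E_i$ is continuous, by continuity of Moreau envelopes [14, Theorem 1.25].

Given $y$, choose any $z_2\in T_2(y)$ and $z_3\in T_3(y)$, and set
$$r(y)=\sqrt{\tfrac2\theta\big(E_3(y)-E_2(y)\big)},$$
$$a(y)=\tfrac1\theta\big[\lambda_3(y-z_3)-\lambda_2(y-z_2)+\nabla f(z_3)-\nabla f(z_2)\big].$$
All estimates below hold for every such choice.

Since $Q_{i+1}=Q_i+\frac\theta2\|z-y\|^2$, any $z_i\in T_i(y)$ satisfy
$$\tfrac\theta2\|y-z_{i+1}\|^2\le E_{i+1}(y)-E_i(y)\le\tfrac\theta2\|y-z_i\|^2\qquad(i=1,2).$$
Therefore
$$\|y-z_3\|\le r(y)\le\|y-z_2\|\le\|y-z_1\|. \tag{2}$$
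In particular, $r$ dominates the natural residual, and $r(y)=0$ implies $0\in\partial\varphi(y)$.

A *descent step* replaces $u$ by some $u^+\in T_1(u)$. By (1),
$$E(u^+)\le\varphi(u^+)\le E(u)-\tfrac\theta2\|u^+-u\|^2. \tag{3}$$

### Algorithm

Choose $x_0\in\mathbb R^n$ and $\rho_0>0$. Set $\tau_0=1$ and $\beta=1/(10\sqrt n)$. For $k=0,1,\dots$, do the following.

**Step 1 (sweep).** Set $y_0=x_k$. For $j=0,1,\dots$:

* Compute $r_j=r(y_j)$ and $a_j=a(y_j)$. If $r_j=0$, terminate with the stationary point $y_j$.
* Let $b_j$ be the component of $a_j$ orthogonal to $a_0,\dots,a_{j-1}$, and let $m_j=\min\{\beta\rho_k,r_0,\dots,r_j\}$.
* If $r_j^2\ge\tau_km_j\|b_j\|$, set $J=j$ and end the sweep. Otherwise set
$$y_{j+1}=y_j-\frac{r_j^2}{\|b_j\|^2}\,b_j.$$

Set $\rho_{k+1}=m_J$. Let $w_k$ minimize $E$ over $\{y_0,\dots,y_J\}$.

**Step 2 (descent).** Take one descent step from $w_k$. If $\min_jr_j>\beta\rho_k$, continue until a descent step of length at most $\beta\rho_k$ has been taken. Let $x_{k+1}$ be the final point, and let $\ell_k$ be the total length of these steps.

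**Step 3.** Set $\tau_{k+1}=2\tau_k$ if $\ell_k>\tau_k\rho_{k+1}/5$, and $\tau_{k+1}=\tau_k$ otherwise.

A sweep ends at the latest when $b_j=0$, so $J\le n$. Step 2 is finite by (3). From now on we assume that the algorithm does not terminate, so all $r_j$ and $\rho_k$ are positive.

### Local hypotheses

Let $x^*\in T_1(x^*)$. Write $\varphi^*=\varphi(x^*)$, $g^*=\nabla f(x^*)$ and $u^*=x^*-tg^*$. Note that $E_i(x^*)=\varphi^*$ for all $i$.

**(EB)** There is $\kappa>0$ such that
$$\varphi(z)-\varphi^*\le\kappa\|y-z\|^2$$
for all $y$ near $x^*$ and all $z\in T_3(y)$.

**(S)** There are a symmetric matrix $H$ and a nondecreasing function $\omega\ge0$, with $\omega(\sigma)\to0$ as $\sigma\downarrow0$, such that
$$\|\nabla f(y)-g^*-H(y-x^*)\|\le\omega(\|y-x^*\|)\,\|y-x^*\| \tag{4}$$
for $y$ near $x^*$, and
$$\big|h(z)-h(x^*)-\tfrac12\langle v-g^*,z-x^*\rangle\big|\le\omega(\|u-u^*\|)\,\|u-u^*\|^2 \tag{5}$$
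for $u$ near $u^*$, $z\in\operatorname{prox}_{th}(u)$ and $v=(u-z)/t$.

Condition (4) says that $f$ is twice differentiable at $x^*$. Condition (5) is the trapezoid rule for $h$, with the subgradients $-g^*$ at $x^*$ and $v$ at $z$.

**Theorem 1.**

**(a)** We have $\sum_kr(x_k)^2<\infty$, and every accumulation point $x^*$ of $(x_k)$ satisfies $x^*\in T_1(x^*)$. A point with $r\le\varepsilon$ is visited within $O(\varepsilon^{-2}+n\log(1/\varepsilon))$ evaluations of $f$, $\nabla f$, $h$ and proximal maps.

**(b)** Suppose that (EB) and (S) hold at one accumulation point $x^*$. Then $x_k\to x^*$ Q-superlinearly. More precisely, there is $C$ such that, for all large $k$,
$$\|x_{k+1}-x^*\|\le C\,\omega\big(C\|x_k-x^*\|\big)\,\|x_k-x^*\|.$$
For all large $k$, Step 2 takes exactly one step. An iteration then uses at most $2n+3$ proximal evaluations, $O(n)$ evaluations of $f,\nabla f,h$, and $O(n^3)$ arithmetic operations.

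The next two propositions, proved in Section 6, give sufficient conditions for the hypotheses.

**Proposition 2.** Let $f$ be twice differentiable at $x^*$. Then (S) holds in each of the following cases.

1. $h$ is definable in an o-minimal structure on the real field; for example, $h$ is semialgebraic.
2. $h$ is twice epi-differentiable at $x^*$ for $-g^*$.
3. $\operatorname{prox}_{th}$ is single-valued and Lipschitz near $u^*$, and directionally differentiable at $u^*$.

Suppose also that $\nabla^2f$ is Lipschitz near $x^*$. If $h$ is semialgebraic, one can take $\omega(\sigma)=O(\sigma^\alpha)$ for some $\alpha>0$, so Theorem 1(b) gives **Q-order $1+\alpha$**. If $\operatorname{prox}_{th}$ is strongly semismooth at $u^*$, one can take $\omega(\sigma)=O(\sigma)$, so the rate is **Q-quadratic**.

**Proposition 3.** (EB) holds in each of the following cases.

1. $\varphi$ has KL exponent $1/2$ at $x^*$. That is, for some $C,\epsilon>0$, we have $\varphi(z)-\varphi^*\le C\operatorname{dist}(0,\partial\varphi(z))^2$ whenever $z$ is near $x^*$ and $\varphi(z)<\varphi^*+\epsilon$.
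2. There is a set $X\subset\{\varphi\le\varphi^*\}$ with $\operatorname{dist}(y,X)\le C\|y-z\|$ for $y$ near $x^*$ and $z\in T_3(y)$.
3. $\partial\varphi$ is strongly metrically subregular at $(x^*,0)$. That is, $\|z-x^*\|\le C\operatorname{dist}(0,\partial\varphi(z))$ near $x^*$.
4. (S) holds and $\varphi(z)\ge\varphi^*+c\|z-x^*\|^2$ near $x^*$, for some $c>0$.

## 3. Global convergence

**Lemma 4.** If $x\in T_1(u)$ and $z\in T_i(y)$ with $i\in\{2,3\}$, then
$$\|z-x\|\le\frac{4\lambda_3}\theta\big(\|u-x\|+\|y-x\|\big).$$

*Proof.* Adding $Q_1(u,x)\le Q_1(u,z)$ and $Q_i(y,z)\le Q_i(y,x)$ gives
$$\tfrac{\lambda_i-\lambda_1}2\|z-x\|^2\le\big\langle\nabla f(u)-\nabla f(y)+\lambda_1(x-u)-\lambda_i(x-y),\,z-x\big\rangle.$$
The first vector on the right has norm at most $2\lambda_3(\|u-x\|+\|y-x\|)$, and $\lambda_i-\lambda_1\ge\theta$. ∎

We record three properties of iteration $k$.

First, a sweep makes at most $n$ mutually orthogonal steps. The step from $y_j$ has length $r_j^2/\|b_j\|<\tau_km_j$, and $m_j$ is nonincreasing. Hence
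$$\|y_j-y_i\|\le\sqrt n\,\tau_km_i\quad(i\le j\le J),\qquad\|y_j-x_k\|\le\tau_k\rho_k/10. \tag{6}$$

Second, $\tau_{k+1}\le2\tau_k$ and $2\beta<1$, so
$$\rho_{k+1}\le\beta\rho_k,\qquad\sum_k\tau_k\rho_k<\infty. \tag{7}$$

Third, iteration $k$ visits a point $\bar y_k$ with
$$r(\bar y_k)\le\rho_{k+1},\qquad E(x_{k+1})\le E(\bar y_k). \tag{8}$$
If $\min_jr_j\le\beta\rho_k$, take the sweep point with the least residual. Otherwise $\rho_{k+1}=\beta\rho_k$; take the starting point of the last descent step and use (2).

By the *path* we mean the sequence consisting of $x_0$, then $w_0$, then the descent iterates up to $x_1$, then $w_1$, and so on. The function $E$ is nonincreasing along the path.

*Proof of Theorem 1(a).* By (3), the squared lengths of all descent steps sum to at most $2(E(x_0)-\inf\varphi)/\theta$.

Let $u_k$ be the starting point of the last descent step of iteration $k$. Apply Lemma 4 with $x=y=x_{k+1}$ and $i=2$. Together with (2), it gives
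$$r(x_{k+1})\le(4\lambda_3/\theta)\|x_{k+1}-u_k\|.$$
Thus $\sum r(x_k)^2<\infty$.

If $x_{k+1}\to x^*$ along a subsequence, then $u_k\to x^*$ along it too. We have $Q_1(u_k,x_{k+1})=E_1(u_k)$, where $Q_1$ is lower semicontinuous and $E_1$ is continuous. Hence $Q_1(x^*,x^*)\le E_1(x^*)$, that is, $x^*\in T_1(x^*)$.

Finally, only $O(\varepsilon^{-2})$ descent steps are longer than $\varepsilon$. By (2), any other descent step starts at a point with $r\le\varepsilon$. By (7) and (8), such a point is also visited within $O(\log(1/\varepsilon))$ iterations, and each sweep costs $O(n)$ evaluations. ∎

## 4. An Euler identity for the gap function

**Lemma 5.** Let $x^*\in T_1(x^*)$ satisfy (S). There is $A$ such that, for $y$ near $x^*$ and $d=y-x^*$,
$$r(y)\le A\|d\|,\qquad\|a(y)\|\le A\|d\|,$$
$$\big|r(y)^2-\langle a(y),d\rangle\big|\le A\,\omega(A\|d\|)\,\|d\|^2. \tag{9}$$

*Proof.* For $i=2,3$, put $s_i=z_i-x^*$. Lemma 4 with $x=u=x^*$ gives $\|s_i\|=O(\|d\|)$. The first two bounds now follow from (2) and the definition of $a$.

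Write $\simeq$ for equality up to an error at most $C\omega(C\|d\|)\|d\|^2$, with $C$ independent of $y$. Put
$$\gamma=\nabla f(y)-g^*,\qquad v_i=\lambda_i(y-z_i)-\nabla f(y).$$
The inclusion $z_i\in T_i(y)$ says that
$$h(z)\ge h(z_i)+\langle v_i,z-z_i\rangle-\tfrac{\lambda_i}2\|z-z_i\|^2\quad\text{for all }z.$$
This remains true with $\lambda_3$ in place of $\lambda_i$. Hence $z_i\in\operatorname{prox}_{th}(z_i+tv_i)$ for both values of $i$. Moreover,
$$z_i+tv_i-u^*=s_i+t\big(\lambda_i(d-s_i)-\gamma\big)=O(\|d\|).$$
So (5) applies and yields
$$h(z_i)\simeq h(x^*)-\langle g^*,s_i\rangle+\tfrac12\langle\lambda_i(d-s_i)-\gamma,\,s_i\rangle.$$
Substitute this into
$$E_i(y)=f(y)+\langle g^*+\gamma,s_i-d\rangle+\tfrac{\lambda_i}2\|d-s_i\|^2+h(z_i).$$
The result is
$$E_i(y)\simeq f(y)-\langle\nabla f(y),d\rangle+h(x^*)+\tfrac12\langle\gamma,s_i\rangle+\tfrac{\lambda_i}2\langle y-z_i,d\rangle. \tag{10}$$
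Subtracting the two instances of (10) gives
$$\theta r(y)^2\simeq\langle\gamma,z_3-z_2\rangle+\langle\lambda_3(y-z_3)-\lambda_2(y-z_2),\,d\rangle.$$
By (4) and the symmetry of $H$,
$$\langle\gamma,z_3-z_2\rangle\simeq\langle Hd,s_3-s_2\rangle\simeq\langle\nabla f(z_3)-\nabla f(z_2),\,d\rangle.$$
Thus $r(y)^2\simeq\langle a(y),d\rangle$, which is (9). ∎

## 5. Superlinear convergence

**Lemma 6.** Consider a sweep $y_0,\dots,y_J$ with parameter $\tau$ and all $r_j>0$. Put $e_j=y_j-x^*$. Suppose that, for all $j\le J$,
$$\|a_j\|\le A\|e_j\|,\qquad|r_j^2-\langle a_j,e_j\rangle|\le\eta\|e_j\|,\qquad\|e_j\|\le Br_j.$$
Suppose also that $\|e_i\|\le\tau m_J/2$ for some $i\le J$. Then
$$r_J\le2B(1+\tau AB)^n\eta.$$

*Proof.* Let $\Pi_j$ be the orthogonal projection onto
$$V_j=\operatorname{span}(a_0,\dots,a_{j-1})=\operatorname{span}(b_0,\dots,b_{j-1}).$$
Put $\nu_j=\|\Pi_je_j\|$, so $\nu_0=0$. Since $\langle b_j,e_j\rangle=\langle a_j,e_j\rangle-\langle a_j,\Pi_je_j\rangle$, we have
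$$|\langle b_j,e_j\rangle-r_j^2|\le(\eta+A\nu_j)\|e_j\|\le Br_j(\eta+A\nu_j). \tag{11}$$

For $j<J$, the update rule and the failure of the stopping test give
$$\Pi_je_{j+1}=\Pi_je_j,\qquad\langle b_j,e_{j+1}\rangle=\langle b_j,e_j\rangle-r_j^2,\qquad\|b_j\|>\frac{r_j^2}{\tau m_j}\ge\frac{r_j}\tau.$$
Therefore
$$\nu_{j+1}\le\nu_j+\frac{|\langle b_j,e_{j+1}\rangle|}{\|b_j\|}\le\nu_j+\tau B(\eta+A\nu_j).$$
By induction, $\eta+A\nu_J\le(1+\tau AB)^n\eta$.

Now $e_J-e_i\in V_J$ and $b_J\perp V_J$. The stopping test holds at $J$, so
$$\langle b_J,e_J\rangle=\langle b_J,e_i\rangle\le\tfrac12\tau m_J\|b_J\|\le\tfrac12r_J^2.$$
Then (11) gives $\frac12r_J^2\le Br_J(1+\tau AB)^n\eta$. ∎

*Proof of Theorem 1(b).* Put $\Delta=E-\varphi^*$. The function $E$ is continuous and nonincreasing along the path, and $x^*$ is an accumulation point. Hence $\Delta$ decreases to $0$ along the path.

**(i) The path converges.** Let $K=\kappa+\lambda_3$. By (EB), (1) and (2), there is an open ball $U$ about $x^*$, of radius $\delta$, on which
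$$\Delta(y)\le Kr(y)^2.$$
Consider a descent step of the path that starts at $u\in U$ and has length $\sigma$. By (2) and (3),
$$\sqrt{\Delta(u)}\le\sqrt K\sigma,\qquad\Delta(u)-\Delta(u^+)\ge\theta\sigma^2/2.$$
With $M=4\sqrt K/\theta$, it follows that
$$\sigma\le M\Big(\sqrt{\Delta(u)}-\sqrt{\Delta(u^+)}\Big). \tag{12}$$

By (7), we can choose $k_0$ with
$$\|x_{k_0}-x^*\|+M\sqrt{\Delta(x_{k_0})}+\sum_{k\ge k_0}\tau_k\rho_k/5<\delta.$$
As long as the path after $x_{k_0}$ stays in $U$, its descent steps have total length at most $M\sqrt{\Delta(x_{k_0})}$, by (12) and the monotonicity of $\Delta$. Induction using (6) now shows that all later path points and sweep points lie in $U$. The path thus has finite length and converges to $x^*$.

**(ii) The parameter $\tau_k$ stabilizes.** Let $k>k_0$. By (8),
$$\Delta(w_k)\le\Delta(x_k)\le\Delta(\bar y_{k-1})\le K\rho_k^2.$$
Also $\Delta(w_k)\le\Delta(y_j)\le Kr_j^2$ for every $j$. Hence, by (12),
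$$\ell_k\le M\sqrt{\Delta(w_k)}\le M\sqrt K\min\{\rho_k,r_0,\dots,r_J\}\le M\sqrt K\,\rho_{k+1}/\beta.$$
So no doubling occurs once $\tau_k\ge5M\sqrt K/\beta$. There are therefore $k_1$ and $\tau\ge1$ such that
$$\tau_k=\tau,\qquad\ell_k\le\tau\rho_{k+1}/5\qquad(k\ge k_1). \tag{13}$$

**(iii) The limit behaves like an isolated solution.** Let $k\ge k_1$. By (6), $\|w_l-x_l\|\le\tau\rho_l/5$ for $l\geq k$. Using also (7) and (13), the length of the path from $w_k$ onward is at most
$$\sum_{l\ge k}\ell_l+\sum_{l>k}\|w_l-x_l\|\le\frac{2\tau}5\cdot\frac{\rho_{k+1}}{1-\beta}\le\frac{\tau\rho_{k+1}}2.$$
Consequently,
$$\|w_k-x^*\|\le\tau\rho_{k+1}/2,\qquad\|x_{k+1}-x^*\|\le\tau\rho_{k+1}/2. \tag{14}$$

Write $w_k=y_i$, and recall that $\rho_{k+1}=m_J\le r_j$ for all $j$.

* If $j\le i$, then (6) gives $\|y_j-y_i\|\le\sqrt n\,\tau r_j$.
* If $j>i$, then (2) and (13) give $m_i\le r(w_k)\le\ell_k\le\tau r_j$. So (6) gives $\|y_j-y_i\|\le\sqrt n\,\tau^2r_j$.

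Together with (14), this shows that
$$\|y_j-x^*\|\le Br_j\quad(0\le j\le J),\qquad B=2\sqrt n\,\tau^2. \tag{15}$$

**(iv) The rate.** Put $d_k=\|x_k-x^*\|$ and let $k$ be large. By (6) and Lemma 5, every sweep point lies within $D_k=(1+\sqrt n\,\tau A)d_k$ of $x^*$.

By Lemma 5, (14) and (15), the hypotheses of Lemma 6 hold with $\eta=A\,\omega(AD_k)D_k$. Therefore
$$r_J\le C\,\omega(Cd_k)\,d_k,$$
with $C$ independent of $k$. By (14), $d_{k+1}\le\tau r_J/2$. This proves the rate.

Finally, (14) gives $d_k\le\tau\rho_k/2$, so $r_J=o(\rho_k)$. Thus $\min_jr_j\le\beta\rho_k$ for large $k$, and Step 2 takes one step. The sweep uses at most $2(n+1)$ proximal evaluations and one Gram–Schmidt orthogonalization. ∎

## 6. Verifying the hypotheses

*Proof of Proposition 2.* Only (5) needs proof. Put
$$\tilde h(s)=h(x^*+s)-h(x^*)+\langle g^*,s\rangle,$$
$$\psi(p)=\sup_s\big\{\langle p,s\rangle-\tilde h(s)-\tfrac{\lambda_3}2\|s\|^2\big\}.$$
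The inclusion $x^*\in T_1(x^*)$ means that $\tilde h(s)\ge-\frac{\lambda_1}2\|s\|^2$ for all $s$. So the convex function $\psi$ satisfies $0\le\psi(p)\le\|p\|^2/(4\theta)$.

Let $u=u^*+tp$. Then $z=x^*+s$ belongs to $\operatorname{prox}_{th}(u)$ exactly when $s$ attains the supremum. In that case $s\in\partial\psi(p)$ and $v=p-g^*-\lambda_3s$. Substitution gives
$$h(z)-h(x^*)-\tfrac12\langle v-g^*,s\rangle=\tfrac12\langle p,s\rangle-\psi(p). \tag{16}$$
We must show that (16) is $o(\|p\|^2)$, uniformly over the maximizers $s$.

*It suffices that $q(p)=\lim_{\sigma\downarrow0}\psi(\sigma p)/\sigma^2$ exist for each $p$.* Pointwise convergence of finite convex functions to a finite limit is locally uniform. So $\psi(p)=q(p)+o(\|p\|^2)$, where $q$ is positively homogeneous of degree two. For fixed $\epsilon\in(0,1)$, convexity gives
$$\frac{\psi(p)-\psi((1-\epsilon)p)}\epsilon\le\langle p,s\rangle\le\frac{\psi((1+\epsilon)p)-\psi(p)}\epsilon.$$
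The outer terms equal $(2\mp\epsilon)q(p)+o(\|p\|^2)$. Hence
$$\limsup_{p\to0}\frac{|\langle p,s\rangle-2\psi(p)|}{\|p\|^2}\le\frac\epsilon{4\theta}.$$
Letting $\epsilon\downarrow0$ proves the claim.

*Case 1.* The function $\sigma\mapsto\psi(\sigma p)/\sigma^2$ is bounded and definable. It has a limit at $0^+$ by the monotonicity theorem [15].

If $h$ is semialgebraic, then the least nondecreasing modulus in (5) is a semialgebraic function of one variable tending to $0$. Such a function is $O(\sigma^\alpha)$ for some $\alpha>0$ [15].

*Case 2.* By assumption, the lower semicontinuous functions
$$s\mapsto\tilde h(\sigma s)/\sigma^2+\tfrac{\lambda_3}2\|s\|^2-\langle p,s\rangle$$
epi-converge as $\sigma\downarrow0$. They vanish at $0$ and are bounded below by the coercive function $\theta\|s\|^2-\langle p,s\rangle$. Their infima therefore converge [14, Theorem 7.33]. These infima equal $-\psi(\sigma p)/\sigma^2$.

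*Case 3.* The maximizer $s(p)$ is Lipschitz near $0$ and directionally differentiable at $0$. So $s(p)=W(p)+o(\|p\|)$ with $W$ positively homogeneous. Since $s(p)\in\partial\psi(p)$,
$$\psi(p)=\int_0^1\langle s(\sigma p),p\rangle\,d\sigma=\tfrac12\langle W(p),p\rangle+o(\|p\|^2).$$
Thus (16) is $o(\|p\|^2)$. Under strong semismoothness, $s(p)=W(p)+O(\|p\|^2)$ [16, §7.4]. The same computation then bounds (16) by $O(\|p\|^3)$.

Finally, a locally Lipschitz Hessian gives (4) with $\omega(\sigma)=O(\sigma)$. ∎

*Proof of Proposition 3.* Let $y\to x^*$ and $z\in T_3(y)$. Then $z\to x^*$ by Lemma 4, and $\varphi(z)\le E(y)\to\varphi^*$. The optimality condition for $z$ gives
$$\operatorname{dist}(0,\partial\varphi(z))\le2\lambda_3\|y-z\|.$$
This proves case 1. It also reduces case 3 to case 2 with $X=\{x^*\}$.

In case 2, (1) gives
$$\varphi(z)\le E(y)\le\inf_{x\in X}Q_3(y,x)\le\varphi^*+\lambda_3\operatorname{dist}(y,X)^2,$$
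and (EB) follows.

In case 4, use the notation of Lemma 5. By (4),
$$f(y)-\langle\nabla f(y),d\rangle=f(x^*)-\tfrac12\langle\gamma,d\rangle+o(\|d\|^2).$$
So (10) becomes
$$E(y)-\varphi^*=\tfrac12\langle\lambda_3d-\gamma,\,y-z\rangle+o(\|d\|^2)\le\lambda_3\|d\|\,\|y-z\|+o(\|d\|^2).$$
On the other hand, (1) gives
$$E(y)-\varphi^*\ge c\|z-x^*\|^2+\tfrac\theta2\|y-z\|^2\ge c'\|d\|^2$$
for some $c'>0$. Hence $\|d\|=O(\|y-z\|)$, and case 2 applies. ∎

**The hypotheses of [1] imply ours.** Suppose that $f$ is $C^2$ and that $F$ is semismooth and BD-regular at $x^*$. Since $tL<1$, the map $I-t\nabla f$ is a $C^1$ diffeomorphism. Thus
$$\operatorname{prox}_{th}=(I-F)\circ(I-t\nabla f)^{-1}$$
satisfies case 3 of Proposition 2. Semismoothness and BD-regularity also give $\|y-x^*\|\le C\|F(y)\|$ near $x^*$ [17], which is case 2 of Proposition 3.

The following three examples lie outside the scope of [1].

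**Group lasso.** Let $\varphi(x)=\frac12\|Ax-b\|^2+\sum_Gc_G\|x_G\|$, where the groups $G$ partition the coordinates and $c_G>0$. The objective is coercive, so an accumulation point exists. Tseng [18] proved the error bound in case 2 of Proposition 3, with $X$ the solution set. The proximal map is piecewise $C^2$, hence strongly semismooth. Our method is therefore finite or Q-quadratic for *every* $A$, $b$ and starting point.

**Sparsity constraints.** The function $\frac12\|Ax-b\|^2$ restricted to $\{\|x\|_0\le s\}$ is semialgebraic and has KL exponent $1/2$ for every $A$ and $b$ [19]. Theorem 1(b) applies at any accumulation point. This includes nonisolated points at which the constraint set is not prox-regular.

**Overestimated rank.** Minimize $\frac12\|\mathcal A(X-X^*)\|^2$ over matrices of rank at most $R$, where $\operatorname{rank}X^*<R$ and $R$ is less than both matrix dimensions. Assume that $\ker\mathcal A$ contains no nonzero matrix of rank at most $2R$. Compactness gives quadratic growth at $X^*$. Any run that accumulates at $X^*$ therefore converges to it with Q-order greater than one. Here $F$ is multivalued at points arbitrarily close to $X^*$.

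## 7. Relation to the semismooth Newton method

The method of [1] computes the point
$$\hat y_k=\mathcal P_{\operatorname{dom}h}\Big(x_k-\big(M_k+\kappa_0\|F(x_k)\|I\big)^{-1}F(x_k)\Big), \tag{17}$$
where $\mathcal P$ denotes projection, $M_k$ is a generalized Jacobian of $F$, and $\kappa_0>0$. It accepts this point whenever $\varphi$ does not increase and $\|F(\hat y_k)\|$ is at most $\nu$ times the last accepted residual. Here $\nu\in(0,1)$, and the reference residual is initialized to a positive number.

Nonsingularity cannot simply be deleted from the theorem of [1].

**Proposition 7.** For all $\nu$ and $\kappa_0$, there is a convex semialgebraic problem in $\mathbb R^2$ that satisfies (EB), (S), and every hypothesis of [1] except nonsingularity, and on which the method of [1] converges only linearly from an open set of starting points.

*Proof.* Take unit vectors $p,q$ with $\langle p,q\rangle=c\in(0,\nu/2]$. Let $f=0$, $L=1$ and $t\in(0,1)$. Let
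$$h(x)=\tfrac12\max\{\langle p,x\rangle^2,\langle q,x\rangle^2\}$$
on the closed unit ball, and $h=+\infty$ outside it.

This function is convex, semialgebraic, and Lipschitz on its compact domain. In particular it is strongly prox-regular, and its proximal map is semismooth [13]. It grows quadratically at its minimizer $0$, so (S) and (EB) hold by Propositions 2 and 3.

Suppose that $\|x\|<1$ and that $\xi=\langle q,x\rangle$ satisfies
$$0<\kappa_0|\xi|\le c^2/8,\qquad|\langle p,x\rangle|\le c|\xi|/4. \tag{18}$$
Put $\sigma=t/(1+t)$ and $z=x-\sigma\xi q$. Then $\|z\|<1$ and
$$|\langle p,z\rangle|\le3c|\xi|/4<|\xi|/(1+t)=|\langle q,z\rangle|.$$
So $h$ is smooth near $z$ and $z+t\nabla h(z)=x$, which means $z=\operatorname{prox}_{th}(x)$. The strict inequalities persist near $x$, so $F$ coincides there with the linear map $\sigma qq^\top$.

Formula (17) now gives $x^+=x-(1-\epsilon)\xi q$ with $0<\epsilon\le\kappa_0|\xi|$. The projection is inactive because $\|x^+\|<\|x\|$. With $\xi^+=\langle p,x^+\rangle$, we get
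$$c|\xi|/2\le|\xi^+|\le5c|\xi|/4,\qquad|\langle q,x^+\rangle|=\epsilon|\xi|\le c|\xi^+|/4.$$
Thus $x^+$ satisfies (18) with $p$ and $q$ exchanged.

The residual norm $\sigma|\xi|$ is multiplied by at most $5c/4<\nu$, and $\varphi=\xi^2/2$ decreases. From any sufficiently small $x_0$ satisfying (18), every Newton point is therefore accepted and $x_k\to0$. But $\|x_k\|\ge(c/2)^k|\langle q,x_0\rangle|$ for all $k$. ∎

When Newton steps do work, they can replace the sweep. Modify our algorithm as follows. At the start of iteration $k$, take any trial point $\hat y_k$ and test whether
$$\|\hat y_k-x_k\|\le\frac{\tau_k\rho_k}5,\qquad E(\hat y_k)\le E(x_k),\qquad r(\hat y_k)\le\min\Big\{\beta\rho_k,\frac{r(x_k)}{k+1}\Big\}. \tag{19}$$
If all three tests hold, skip the sweep. Set $w_k=\hat y_k$ and $\rho_{k+1}=r(\hat y_k)$, terminating if this is zero. Then take one descent step and go to Step 3.

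**Proposition 8.** For the modified algorithm, Theorem 1(a) holds. Under (EB) and (S) at an accumulation point $x^*$, we still have $x_k\to x^*$ Q-superlinearly.

Suppose in addition that $x^*$ is a local minimizer, that case 2 of Proposition 3 holds with $X=\{x^*\}$, and that $\|\hat y_k-x^*\|=O(d_k^{1+\alpha})$ for some $\alpha>0$. Then only finitely many sweeps are performed, and $d_{k+1}=O(d_k^{1+\alpha})$.

By the standard Newton estimate, the last two assumptions hold for (17) when $F$ is BD-regular and semismooth of order $\alpha\in(0,1]$ at $x^*$.

*Proof.* An iteration without a sweep satisfies (7), and it satisfies (8) with $\bar y_k=w_k$. It also has $\|w_k-x_k\|\le\tau_k\rho_k/5$, $E(w_k)\le E(x_k)$ and $r(w_k)=\rho_{k+1}$. These facts suffice for the proof of part (a), and for the proof of part (b) up to (14).

Iterations with a sweep obey the same rate estimate as before. In the others, (14), (19) and Lemma 5 give
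$$d_{k+1}\le\frac\tau2\,r(\hat y_k)\le\frac{\tau A}2\min\Big\{\frac{d_k}{k+1},\ \|\hat y_k-x^*\|\Big\}. \tag{20}$$
This proves Q-superlinear convergence.

Now make the additional assumptions. By (1), $\Delta(x_k)\ge c\,d_k^2$ for some $c>0$, while $\Delta(\hat y_k)\le\lambda_3\|\hat y_k-x^*\|^2=o(d_k^2)$. So the second test in (19) eventually holds.

The third test eventually holds because
$$r(\hat y_k)=O(d_k^{1+\alpha}),\qquad d_k=O(r(x_k)),\qquad d_k\le\tau\rho_k/2=O(\beta^k).$$

If the first test failed for a large $k$, a sweep would be performed. Then (6) and (14) would give
$$d_k\le\tau\rho_k/10+\tau\rho_{k+1}/2\le3\tau\rho_k/20.$$
Hence $\|\hat y_k-x_k\|\le(1+o(1))d_k\le\tau\rho_k/5$, a contradiction. So all late sweeps are skipped, and (20) gives the stated order. ∎
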